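\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\cv}{\mathscr{V}}
\newcommand{\cw}{\mathscr{W}}
\newcommand{\cz}{\mathscr{Z}}
\newcommand{\gve}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{open}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}

\title[An action selector from boundary values of discs]
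{An action selector from boundary values of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that closed or convex symplectically aspherical manifolds carry a
minimal action selector. The selector is a minimax of the action over a family of sets of
loops that does not depend on the Hamiltonian. The proof uses no spaces of infinite Floer
cylinders.
\end{abstract}

\maketitle

\section{Introduction}

The contractible $1$-periodic orbits of a Hamiltonian system are the critical points of the
action functional, and their actions make up the action spectrum. A given spectral value may
vanish under an arbitrarily small change of the Hamiltonian. An action selector is a rule that
picks a spectral value for every Hamiltonian and is nevertheless continuous. From a non-trivial
rule of this kind one obtains, by soft arguments, the non-squeezing theorem, periodic orbits
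near displaceable energy levels, and the non-degeneracy of Hofer's metric, see
\cite{FGS,HZ} and \cite[\S\S 5--6]{AHS}.

On $\R^{2n}$, selectors are due to Viterbo~\cite{Vi}, who used generating functions, and to
Hofer and Zehnder~\cite{HZ}, who used a minimax going back to Ekeland and Hofer~\cite{EH}.
With Floer homology, Schwarz~\cite{Sch} treated closed symplectically aspherical manifolds and
Frauenfelder and Schlenk~\cite{FS} treated convex ones. Abbondandolo, Haug and
Schlenk~\cite{AHS}, see also~\cite{Ha}, then showed that Floer homology can be replaced by the
compactness of spaces of finite energy Floer cylinders. Theirs is the most elementary
construction in this generality that we know of. The purpose of this note is to give a simpler
proof of their result.

Let $\T=\R/\Z$. For a compact symplectic manifold $(M,\omega)$, let $\ch(M)$ be the space of
smooth functions $H\colon\T\times M\to\R$ whose Hamiltonian vector field has compact support
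in $\T\times\Int M$, and put
\[
E^-(H)=\int_\T\min_M H(t,\cdot)\,dt,\qquad E^+(H)=\int_\T\max_M H(t,\cdot)\,dt .
\]
The action spectrum $\spec(H)$ and convexity are recalled in Sections~\ref{s:not}
and~\ref{s:convex}.

\begin{thm}\label{main}
Let $(M,\omega)$ be a compact connected symplectic manifold, closed or convex, with
$[\omega]|_{\pi_2(M)}=0$. There is a map $\sigma\colon\ch(M)\to\R$ with the following properties.
\begin{enumerate}[\rm (i)]
\item {\bf Spectrality:} $\sigma(H)\in\spec(H)$.
\item {\bf Lipschitz continuity:} $E^-(H_1-H_0)\le\sigma(H_1)-\sigma(H_0)\le E^+(H_1-H_0)$.
\item {\bf Non-degeneracy:} $\sigma(H)<0$ whenever $H\le0$ and $H\not\equiv0$.
\end{enumerate}
\end{thm}

By (ii), $\sigma$ is monotone, is $1$-Lipschitz for the sup-norm, and satisfies
$\sigma(H+r)=\sigma(H)+\int_\T r\,dt$ for $r\in C^\infty(\T)$. In particular, $\sigma$ is a
minimal action selector in the sense of \cite[Definition~5.2]{AHS}.

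Our proof shares one ingredient with that of~\cite{AHS}: Gromov's theorem that a perturbed
holomorphic sphere passes through every point. We prove it in full, starting from local
elliptic estimates and the Riemann--Roch theorem. The other steps of~\cite{AHS} are not needed.
These are the compactness of the space of all finite energy cylinders, their asymptotic
behaviour, the stretching of spheres into cylinders, the limiting argument for monotonicity,
and the space of essential cylinders used for non-triviality. In the convex case, the maximum
principle is needed only on the sphere, where it is immediate.

Section~\ref{s:not} collects the tools, and Section~\ref{s:constr} contains the construction.
Convexity is used at a single point, which is dealt with in Section~\ref{s:convex}.
In Section~\ref{s:further} we discuss variants, one of which is exactly the selector described
in the introduction of~\cite{AHS}. Gromov's theorem is proved in the appendix.

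\medskip\noindent
{\bf Idea of the construction.}
The Hofer--Zehnder selector is a minimax of the action functional $\A_H$ over a family of sets
of loops. The family is the same for all $H$, which makes continuity obvious, and it is
invariant under a gradient flow of $\A_H$, which gives spectrality. On a general manifold no
such flow is available, since the initial value problem for Floer's equation is ill-posed.

However, the deformation argument does not need a flow. Given a set $\Gamma$ of loops, consider
all Floer cylinders of a fixed finite length that start in $\Gamma$, and take the set of their
final loops. The action increases along these cylinders just as it would along a flow. It does
no harm if some loops of $\Gamma$ start no cylinder, or many. We only need a family of sets
that is stable under this operation, up to small errors, and whose minimax value is finite.

Such a family is provided by discs. For a vector field $V$ on $M$ that depends on the point of
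the disc, let $\Gamma_V$ be the set of boundary loops of \emph{all} solutions of the
Cauchy--Riemann equation with right-hand side $V$. No boundary condition is imposed. We set
\[
\sigma(H)\,=\,\sup_V\,\inf_{\Gamma_V}\A_H .
\]
A disc with a Floer cylinder attached is a disc for another $V$, so the family is stable.
By Gromov's theorem, $\Gamma_V$ contains a loop that also bounds a holomorphic disc with the
opposite orientation, centred at any prescribed point. Such a loop has non-positive symplectic
area. This gives both the finiteness and the non-degeneracy of $\sigma$.

Taking a supremum over all perturbations of an infimum over all solutions is the idea
of~\cite{AHS}; related max-min definitions appear in~\cite{Ed,Hu}. The view of boundary values
of solutions as semi-infinite cycles goes back to Atiyah~\cite{At}. It was developed by
Lipyanskiy~\cite{Li1,Li2}, who in~\cite{Li2} uses finite cylinders as a substitute for the flow
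to find periodic orbits in $\C^n$ by a bordism argument. What we add is the observation that
the sets $\Gamma_V$, with no manifold structure or compactness, already form a minimax family.

\section{Notations, conventions and known results}\label{s:not}

Throughout, $(M,\omega)$ is as in Theorem~\ref{main}. We fix an almost complex structure $J$
such that $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$ is a Riemannian metric. If $M$ has
boundary, we choose $J$ as in Section~\ref{s:convex}; this matters only for
Proposition~\ref{exist}. The vector field $X_H$ is defined by $\omega(X_H,\cdot)=dH$, so that
$\nabla H=JX_H$. The action of a smooth contractible loop $x\colon\T\to M$ is
\[
\A_H(x)=\int_\D\bar x^*\omega+\int_\T H(t,x(t))\,dt ,
\]
where $\bar x\colon\D\to M$ is any disc with boundary $x$. Its $L^2$-gradient is
\[
\nabla\A_H(x)=-J\bigl(\dot x-X_H(t,x)\bigr)=-J\dot x+\nabla H(t,x),
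\]
and $\spec(H)$ is the set of actions of contractible $1$-periodic orbits of $X_H$. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$-norm and the $L^2$-product along a loop.

Identify $\R\times\T$ with $S^2\setminus\{0,\infty\}$ by $z=e^{2\pi(s+it)}$, and let
$D_a=\{|z|\le e^{2\pi a}\}$. For a map $u$ defined on a part of $S^2$, we denote the loop
$u(s,\cdot)$ by $u^s$. Let $\cv$ be the vector space of smooth families $V(s,t,\cdot)$ of
vector fields on $M$ with compact support in $\R\times\T\times\Int M$. For $V\in\cv$ consider
the equation
\begin{equation}\label{eq}
\partial_su+J(u)\,\partial_tu=V(s,t,u).
\end{equation}
A \emph{$V$-disc} is a smooth map $D_a\to M$, and a \emph{$V$-sphere} is a smooth map
$S^2\to M$, that solves \eqref{eq} away from $0$ and $\infty$. The energy
$E(u)=\frac12\int|du|^2$ is conformally invariant. Since
$|\partial_su|^2+|\partial_tu|^2=2\,\omega(\partial_su,\partial_tu)+|\partial_su+J\partial_tu|^2$,
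every solution satisfies
\begin{equation}\label{energy}
E(u)=\int u^*\omega+\frac12\int|V(s,t,u)|^2\,ds\,dt .
\end{equation}
For any $H\in\ch(M)$, equation \eqref{eq} can be written as
$\partial_su=\nabla\A_H(u^s)+(V-\nabla H)$. Along a $V$-disc we therefore have
\begin{equation}\label{slope}
\frac{d}{ds}\A_H(u^s)
=\|\nabla\A_H(u^s)\|^2+\bigl(\nabla\A_H(u^s),V-\nabla H\bigr)
\ge-\frac14\,\sup|V-\nabla H|^2 .
\end{equation}

The next three results are well known. The first is the Palais--Smale condition.

\begin{lem}\label{PS}
Let $x_k$ be smooth contractible loops with $\|\nabla\A_H(x_k)\|\to0$. Then a subsequence of
$\A_H(x_k)$ converges to a point of $\spec(H)$. In particular, $\spec(H)$ is compact.
\end{lem}

\begin{proof}
The norms $\|\dot x_k\|$ are bounded, so by the Arzel\`a--Ascoli theorem a subsequence converges
uniformly to a loop $x$. After embedding $M$ in a Euclidean space, we can pass to the limit in
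$x_k(t)-x_k(0)=\int_0^tX_H(t',x_k(t'))\,dt'+o(1)$. Hence $x$ is a $1$-periodic orbit. For large
$k$, join $x(t)$ to $x_k(t)$ by the short geodesic of a metric that is a product near
$\partial M$. This gives a cylinder between the two loops whose area is at most a constant times
$(\|\dot x\|+\|\dot x_k\|)\max_t\dist(x(t),x_k(t))$. So $x$ is contractible and
$\A_H(x_k)\to\A_H(x)$.
\end{proof}

Put $\bar\partial_Ju=\frac12(du+J\circ du\circ i)$ and $\nu_V=\frac12(V\,ds-JV\,dt)$. Then
\eqref{eq} reads $\bar\partial_Ju=\nu_V(u)$, and $\nu_V$ extends by zero over $0$ and $\infty$.
In a holomorphic chart $\Omega\subset\C$ of $S^2$, with real coordinates $z_1,z_2$, the equation
thus has the form
\begin{equation}\label{local}
\partial_1u+J(u)\,\partial_2u=F(z,u).
\end{equation}
Here and below, $F$ is a smooth $z$-dependent vector field on $M$ that vanishes near
$\partial M$. We quote two facts from local elliptic theory.
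\begin{enumerate}[(E1)]
\item Solutions of \eqref{local} of class $W^{1,p}_\loc$ with $p>2$ are smooth.
\item Let $F_k\to F$ in $C^\infty_\loc(\Omega\times M)$, and let $u_k\colon\Omega\to M$ solve
\eqref{local} for $F_k$. If $|du_k|$ is uniformly bounded on each compact set, then a
subsequence of $u_k$ converges in $C^\infty_\loc$.
\end{enumerate}
These are \cite[Theorems B.4.1 and B.4.2]{MS} applied to the graphs of the solutions. Indeed,
the graphs are holomorphic for the almost complex structure on $\Omega\times M$ that equals $J$
on $TM$ and sends $\partial_1$ to $\partial_2-JF$. (If $M$ has boundary, first attach an open
collar and extend $J$ over it.)

\begin{prop}\label{comp}
In {\rm(E2)}, the bound on $|du_k|$ can be replaced by $\sup_kE(u_k)<\infty$.
\end{prop}

\begin{proof}
We show that the gradient bound holds. If not, there is a closed disc $Q\subset\Omega$ such
that, along a subsequence, the maximum $R_k$ of $\dist(z,\partial Q)\,|du_k(z)|$ over $Q$ tends
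to infinity. Let it be attained at $\zeta_k$, and set $\gve_k=|du_k(\zeta_k)|^{-1}$, so that
$\gve_k\to0$. On $\{|z|\le R_k/2\}$ the maps $v_k(z)=u_k(\zeta_k+\gve_kz)$ satisfy $|dv_k|\le2$
and $|dv_k(0)|=1$. They solve \eqref{local} with right-hand sides
$\gve_kF_k(\zeta_k+\gve_kz,\cdot)$, which tend to $0$. By (E2), a subsequence converges to a
non-constant $J$-holomorphic map $v\colon\C\to M$ of finite energy.

By \eqref{energy}, the function $s\mapsto\A_0(v^s)=E(v|_{D_s})$ increases to $E(v)$. Its
derivative $\|\nabla\A_0(v^s)\|^2$ therefore tends to $0$ along some sequence $s_j\to\infty$.
Lemma~\ref{PS} gives $E(v)\in\spec(0)=\{0\}$, a contradiction.
\end{proof}

The last result is due to Gromov~\cite{Gr}, see also \cite[\S 6.4]{HZ}. It is proved in the
appendix.

\begin{prop}\label{exist}
For every $V\in\cv$ and $m\in\Int M$ there is a $V$-sphere $u$ with $u(\infty)=m$.
\end{prop}

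\section{Construction of an action selector}\label{s:constr}

\subsection{The definition}

\begin{defn}
For $V\in\cv$ and $H\in\ch(M)$ let
\[
\Gamma_V=\{u^0\mid u\colon D_0\to M\text{ is a $V$-disc}\},\qquad
\sigma(H)=\sup_{V\in\cv}\,\inf_{x\in\Gamma_V}\A_H(x).
\]
\end{defn}

We shall see in Proposition~\ref{lip} that $\sigma(H)$ is finite. The radius of the disc plays
no role: with $(\tau_aV)(s,t,\cdot)=V(s+a,t,\cdot)$, rescaling the domain shows that
\begin{equation}\label{shift}
\Gamma_{\tau_aV}=\{u^a\mid u\colon D_a\to M\text{ is a $V$-disc}\}.
\end{equation}
The key point is that, at an arbitrarily small cost in action, we may prescribe how $V$
continues beyond the boundary of the disc.

\begin{lem}\label{splice}
Let $c<\sigma(H)$ and $Z\in\cv$. Then there is $V\in\cv$ such that $V=Z$ for $s\ge0$ and
$\A_H>c$ on $\Gamma_V$.
\end{lem}

\begin{proof}
Choose $W\in\cv$ and $\gve>0$ with $\A_H\ge c+\gve$ on $\Gamma_W$. Put
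$C=\sup|W|+\sup|Z|+\sup|\nabla H|$, and choose $\eta>0$ with $\eta\,C^2<\gve$. Let
$\chi\colon\R\to[0,1]$ be smooth, equal to $1$ for $s\le-\eta$ and to $0$ for $s\ge0$, and set
\[
V=\chi(s)\,\tau_\eta W+(1-\chi(s))\,Z .
\]
If $u\colon D_0\to M$ is a $V$-disc, then $u^{-\eta}\in\Gamma_W$ by \eqref{shift}. Since
$|V-\nabla H|\le C$, inequality \eqref{slope} yields
$\A_H(u^0)\ge\A_H(u^{-\eta})-\eta\,C^2/4>c$.
\end{proof}

We apply this lemma twice, first with $Z=0$ and then with a cut-off of $\nabla H$. Let
$D^\infty=\{|z|\ge1\}\cup\{\infty\}$ be the disc complementary to $D_0$.

\begin{lem}\label{cap}
Let $c<\sigma(H)$ and $m\in\Int M$. Then there is a $J$-holomorphic map $v\colon D^\infty\to M$
with $v(\infty)=m$ and
\[
c+E(v)<\int_\T H(t,v^0(t))\,dt .
\]
\end{lem}

\begin{proof}
Take $V$ from Lemma~\ref{splice} with $Z=0$, and let $u$ be a $V$-sphere with $u(\infty)=m$.
Then $v=u|_{D^\infty}$ is $J$-holomorphic, and $v^0=u^0\in\Gamma_V$. As $\int_{S^2}u^*\omega=0$,
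we have $\int_{D_0}u^*\omega=-E(v)$. So the claim is the inequality $c<\A_H(u^0)$.
\end{proof}

\subsection{First properties}

\begin{prop}[\bf Lipschitz continuity]\label{lip}
We have $E^-(H)\le\sigma(H)\le E^+(H)$, and $\sigma$ satisfies Theorem~\ref{main}\,{\rm(ii)}.
\end{prop}

\begin{proof}
Holomorphic discs have non-negative area, so $\A_H\ge E^-(H)$ on $\Gamma_0$. This is the lower
bound. The upper bound follows from Lemma~\ref{cap}. Finally, every contractible loop $x$
satisfies
\[
E^-(H_1-H_0)\le\A_{H_1}(x)-\A_{H_0}(x)\le E^+(H_1-H_0),
\]
and the sets $\Gamma_V$ do not depend on the Hamiltonian.
\end{proof}

\begin{prop}[\bf Spectrality]\label{spec}
$\sigma(H)\in\spec(H)$.
\end{prop}

\begin{proof}
Suppose that $c=\sigma(H)$ is not in $\spec(H)$. By Lemma~\ref{PS} there is $\delta>0$ such that
\[
|\A_H(x)-c|\le\delta\quad\Longrightarrow\quad\|\nabla\A_H(x)\|^2\ge\delta .
\]
By Lemma~\ref{splice} there is $V\in\cv$ with $V=\nabla H$ for $0\le s\le2$ and
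$\A_H>c-\delta$ on $\Gamma_V$. Let $u\colon D_2\to M$ be any $V$-disc, and put $a(s)=\A_H(u^s)$.
Then $a(0)>c-\delta$, and $a'(s)=\|\nabla\A_H(u^s)\|^2$ on $[0,2]$ by \eqref{slope}. Thus $a$ is
non-decreasing on $[0,2]$, with slope at least $\delta$ as long as $a\le c+\delta$. Hence
$a(2)\ge c+\delta$. By \eqref{shift}, this says that $\A_H\ge c+\delta$ on $\Gamma_{\tau_2V}$.
So $\sigma(H)\ge c+\delta$, a contradiction.
\end{proof}

\begin{prop}[\bf Non-degeneracy]\label{nondeg}
If $H\le0$ and $\sigma(H)\ge0$, then $H\equiv0$.
\end{prop}

\begin{proof}
Fix $m\in\Int M$, and let $v_k$ be given by Lemma~\ref{cap} for $c=-1/k$. Since $H\le0$,
\[
E(v_k)\to0\qquad\text{and}\qquad\int_\T H(t,v_k^0(t))\,dt\to0 .
\]
By Proposition~\ref{comp}, a subsequence of $v_k$ converges in $C^\infty_\loc$ on the interior
of $D^\infty$. The limit has zero energy, so it is the constant $m$. In particular, the loops
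$v_k^1$ converge uniformly to $m$. By the Cauchy--Schwarz inequality,
\[
\int_\T\dist\bigl(v_k^0(t),v_k^1(t)\bigr)\,dt\le\int_{[0,1]\times\T}|\partial_sv_k|\,ds\,dt
\le\sqrt{2E(v_k)}\to0 .
\]
As $H$ is Lipschitz, it follows that $\int_\T H(t,m)\,dt=0$. Hence $H(\cdot,m)\equiv0$ for
every $m\in\Int M$.
\end{proof}

Propositions~\ref{lip}, \ref{spec} and~\ref{nondeg} together are Theorem~\ref{main}.

\subsection{Autonomous Hamiltonians}

The computation in \cite[Proposition~3.9]{AHS} holds for $\sigma$ as well.

\begin{cor}
Let $H\in\ch(M)$ be autonomous with exactly two critical values, and suppose that all its
contractible $1$-periodic orbits are constant. Then $\sigma(H)=\min H$.
\end{cor}

\begin{proof}
We have $\spec(H)=\{\min H,\max H\}$ and $\sigma(H)-\max H=\sigma(H-\max H)<0$.
\end{proof}

\section{Convex symplectic manifolds}\label{s:convex}

Section~\ref{s:constr} applies as it stands when $M$ has boundary. Convexity is needed only to
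keep the spheres in the proof of Proposition~\ref{exist} away from $\partial M$.

Recall that $M$ is \emph{convex} if $\partial M\neq\emptyset$ and near $\partial M$ there is a
vector field $Y$ with $\mathscr{L}_Y\omega=\omega$ that points transversally outwards. Put
$\theta=\imath_Y\omega$, so that $d\theta=\omega$. The flow of $Y$ identifies a collar with
$(1-\gve,1]\times\partial M$ in such a way that $Y=r\partial_r$ and $\theta=r\alpha$, where
$\alpha$ is a contact form on $\partial M$. After shrinking the collar, we can choose the
compatible structure $J$ on $M$ so that on the collar it preserves $\ker\alpha\subset T\partial M$
and maps $Y$ to the Reeb field of $\alpha$. There it satisfies $dr\circ J=-\theta$.

\begin{lem}\label{max}
Let $N=\{r>\rho\}$ with $1-\gve<\rho<1$, and suppose that $V\in\cv$ vanishes on
$\R\times\T\times N$. Then a $V$-sphere $u\colon S^2\to\Int M$ with $u(\infty)\notin N$ does not
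meet $N$.
\end{lem}

\begin{proof}
On the open set $\Omega=u^{-1}(N)$ the map $u$ is $J$-holomorphic. So $f=r\circ u$ satisfies
$u^*\theta=-df\circ i$, and hence $\Delta f\,dz_1\wedge dz_2=u^*\omega\ge0$ in holomorphic
coordinates. If $\Omega\ne\emptyset$, then $f$ attains its maximum on a non-empty compact subset
of $\Omega$. By the strong maximum principle this subset is open, so it is all of $S^2$. But
$\infty\notin\Omega$.
\end{proof}

\section{Further directions and open problems}\label{s:further}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection{Independence of $J$, and exhaustions}

Since $\spec(H)$ is compact, properties (i) and (ii) pass to suprema and lower limits of
selectors. So does (iii), for the following reason. Given $H\le0$ with $H\not\equiv0$, choose
$G(t,w)=\beta(t)f(\pi|w|^2)$, supported in a small Darboux ball, with $H\le G\le0$. We take a
non-zero bump function $0\le\beta\le1$ and a function $f\le0$ with $f(0)<0$ and $0<f'<1$ wherever
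$f<0$. All $1$-periodic orbits of $G$ are constant, and $\spec(G)=\{\gamma,0\}$ with
$\gamma=f(0)\int_\T\beta\,dt<0$. Every selector satisfying (i)--(iii) therefore obeys the same
bound $\sigma(H)\le\sigma(G)=\gamma$.

Consequently, the supremum of our selectors over all permitted $J$ satisfies Theorem~\ref{main}
and depends only on $(M,\omega)$. Likewise, suppose that an open symplectically aspherical
manifold is exhausted by compact connected convex domains $M_j$, and consider Hamiltonians with
$X_H$ compactly supported. Their spectrum is again compact, because for large $j$ an orbit outside
$M_j$ is constant and has the same action as a point of $\partial M_j$. Hence
$\liminf_j\sigma(H|_{\T\times M_j})$ satisfies (i)--(iii). This way of treating exhaustions is
taken from \cite[Remark~4.3]{AHS}.

\subsection{Comparison with the selector of Abbondandolo, Haug and Schlenk}

Let $M$ be closed. Define $\sigma'$ like $\sigma$, but using only the fields $V=\nabla K$ with
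$K\in C_c^\infty(\R\times\T\times M)$. This class is a vector space that is preserved by
translations and by multiplication with functions of $s$, and it contains the cut-offs of
$\nabla H$. So Section~\ref{s:constr} applies word for word, and $\sigma'$ also satisfies
Theorem~\ref{main}.

The introduction of~\cite{AHS} describes a selector $A_J$. The convention there differs from ours
by the sign of $J$, which amounts to reversing $s$. After removing the singularity at $z=0$ by
\cite[Theorem~4.1.2]{MS}, its definition reads
\[
A_J(H)=\sup_K\,\inf_u\,\lim_{s\to\infty}\A_H(u^s).
\]
Here $K$ runs over the smooth functions with $K=0$ for $s\ll0$ and $K=H$ for $s\gg0$, and
$u\colon\C\to M$ runs over the solutions of \eqref{eq} with $V=\nabla K$. Solutions with
$\int|\partial_su|^2=\infty$ have limit $+\infty$ and do not affect the infimum.

\begin{prop}
$\sigma'=A_J$.
\end{prop}

\begin{proof}
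Let $c<\sigma'(H)$. Lemma~\ref{splice} gives $K$ with $K=H$ for $0\le s\le1$ and $\A_H>c$ on
$\Gamma_{\nabla K}$. Redefine $K$ to be $H$ for all $s\ge0$. For every solution $u$ on $\C$, the
function $\A_H(u^s)$ then exceeds $c$ at $s=0$ and is non-decreasing afterwards. So $A_J(H)\ge c$.

Now let $c>\sigma'(H)$, and let $K$ be as in the definition of $A_J$. After a translation, $K=H$
for $s\ge0$. For each integer $k\ge1$, cutting off $K$ beyond $s=k$ and using \eqref{shift}, we
find a solution $u_k$ on $D_k$ with $\A_H(u_k^k)<c$. Then $\A_H(u_k^s)<c$ for all $s\in[0,k]$.
By \eqref{energy}, the energies of the $u_k$ are bounded on each fixed disc.
Proposition~\ref{comp} yields a limit solution $u$ on $\C$ with $\A_H(u^s)\le c$ for all
$s\ge0$. So $A_J(H)\le c$.
\end{proof}

Clearly $\sigma\ge\sigma'$. The following question, a version of one raised in~\cite{AHS}, is
not settled by our arguments.

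\begin{open}
Does $\sigma$ agree with $\sigma'$, or with the selector of Schwarz?
\end{open}

\appendix
\section{Existence of spheres}

We prove Proposition~\ref{exist} by Gromov's continuity method. Fix $m\in\Int M$. All spheres
below take values in $\Int M$ and send $\infty$ to $m$.

\medskip\noindent
{\bf Step 1: Compactness.}
Let $P$ be a compact subset of a finite dimensional subspace of $\cv$. We claim that the pairs
$(V,u)$, with $V\in P$ and $u$ a $V$-sphere, form a compact subset of
$P\times C^\infty(S^2,\Int M)$. Indeed, the fields in $P$ are uniformly bounded and have a common
compact support. Since $\int_{S^2}u^*\omega=0$, identity \eqref{energy} bounds $E(u)$ uniformly.
If $M$ has boundary, Lemma~\ref{max} confines all the spheres to one compact subset of $\Int M$.
Now apply Proposition~\ref{comp} in the charts $z$ and $1/z$.

\medskip\noindent
{\bf Step 2: The Fredholm setting.}
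Fix $p>2$, and let $B$ be the Banach manifold of null-homotopic $W^{1,p}$-maps
$u\colon S^2\to\Int M$ with $u(\infty)=m$. For $V\in\cv$, the map
$u\mapsto\bar\partial_Ju-\nu_V(u)$ is a smooth section of the Banach bundle over $B$ with fibres
$L_u=L^p(S^2,\Lambda^{0,1}\otimes u^*TM)$, cf.\ \cite[\S\S 3.1--3.2]{MS}. By (E1), its zeros are
$V$-spheres.

The linearization at a zero $u$ is a real linear Cauchy--Riemann operator on $u^*TM$, restricted
to the sections that vanish at $\infty$. By the Riemann--Roch theorem
\cite[Theorem~C.1.10]{MS}, such an operator on a bundle of complex rank $n$ and Chern number $d$
over $S^2$ is Fredholm from $W^{1,p}$ to $L^p$, of index $2n+2d$. Here $d=0$, and the condition
at $\infty$ has codimension $2n$. So the linearization $T_uB\to L_u$ is Fredholm of index $0$.

For $V=0$ the only zero is the constant map $m$, by \eqref{energy}. The linearization there is
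the standard $\bar\partial$-operator on functions $S^2\to T_mM$ that vanish at $\infty$. It is
injective by Liouville's theorem, and hence bijective.

\medskip\noindent
{\bf Step 3: Counting boundary points.}
Suppose that for some $V\in\cv$ there is no $V$-sphere. For a finite dimensional subspace
$\cw\subset\cv$ consider the section
\[
S(\lambda,W,u)=\bar\partial_Ju-\lambda\,\nu_V(u)-\lambda(1-\lambda)\,\nu_W(u),
\qquad(\lambda,W,u)\in[0,1]\times\cw\times B ,
\]
and let $\cz$ be its zero set. By Step~1, the projection $\pi\colon\cz\to\cw$ is proper. There
are no zeros with $\lambda=1$, and the zeros with $\lambda=0$ are the points $(0,W,m)$. Call a
zero \emph{regular} if the linearization of $S$ in the variables $(W,u)$ is onto. This condition
is open in $\cz$, it is preserved when $\cw$ is enlarged, and by Step~2 it holds when $\lambda=0$.

Let $(\lambda,0,u)$ be a zero with $0<\lambda<1$. The graph of $u$ is an embedded submanifold, so
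every smooth compactly supported section of $u^*TM$ over $\R\times\T$ has the form $W(s,t,u(s,t))$
with $W\in\cv$. Hence the forms $\nu_W(u)$, $W\in\cv$, are dense in $L_u$. The linearization in
$u$ has closed image of finite codimension, so finitely many of these forms span a complement.
The given zero is therefore regular for a suitable $\cw$.

The set $\pi^{-1}(0)$ is compact and does not depend on $\cw$. So we can choose one $\cw$ for
which all its points are regular. As $\pi$ is proper, there is an open ball $U\subset\cw$ around
$0$ such that all points of $\pi^{-1}(U)$ are regular. By the implicit function theorem,
$\pi^{-1}(U)$ is a smooth manifold of dimension $\dim\cw+1$. Its boundary is
$\{0\}\times U\times\{m\}$, which $\pi$ maps diffeomorphically onto $U$. By Sard's theorem, $\pi$
has a regular value $W\in U$. Then $\pi^{-1}(W)$ is a compact $1$-manifold with exactly one
boundary point. No such manifold exists, and Proposition~\ref{exist} follows. \qed

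\end{document}
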